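# Approximating the Stabbing Number of Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stabbing number of a triangulation is the largest number of its edges met by one line. We consider the problem of triangulating $n$ given points in the plane, without Steiner points, so that this number is small. Fekete, Lübbecke, and Meijer studied it together with the corresponding problems for matchings and spanning trees. Their linear programming approach does not extend to triangulations, and to our knowledge no non-trivial approximation guarantee has been available.

We give a randomized polynomial-time $O(\log n)$-approximation algorithm. It applies to every point set, and also when some edges are prescribed. For axis-parallel lines we obtain the same factor deterministically. In the other direction, we prove that the general problem is NP-hard to approximate within any factor below $169/168$, even if no three points are collinear. All results also hold for the crossing number.

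**ACM Classification:** F.2.2. **AMS Classification:** 68Q17, 68U05, 68W25.

**Keywords:** Stabbing number, triangulation, approximation algorithm, linear programming relaxation, randomized incremental construction.

## 1 Introduction

**Objective Functions.** A simple way to answer a ray shooting query is to walk along the ray through a triangulation of the scene [7]. The worst-case query time is then governed by the stabbing number. Its optimal value depends heavily on the input. It is logarithmic for points in convex position, but linear for two convex chains facing each other [11]. Worst-case bounds therefore say little, and one would like to compete with the best triangulation of the given instance.

Fekete, Lübbecke, and Meijer [5] proved that minimizing the axis-parallel crossing number of a triangulation is NP-hard. They left open the case of arbitrary lines and the case of points in general position. Their algorithmic results concern matchings and trees, where two crossing edges of a fractional solution can be exchanged for two non-crossing ones at no cost. For triangulations, such an exchange may leave a vertex with a reflex angle. Repairing that angle creates new crossings, and the repairs can cascade.

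**Our Contributions.** We show that the cascade stays small if the repairs are made in random order. In detail:

- A triangulation whose stabbing number is $O(\log n)$ times the minimum can be found in expected polynomial time. Collinear points and prescribed edges are allowed (Theorem 10).
- The minimum axis-parallel stabbing number of a triangulation has a deterministic $O(\log n)$-approximation (Theorem 12).
- Unless P = NP, the general problem has no polynomial-time approximation scheme, even in general position (Theorem 2).

The main algorithm is short. A linear program selects at most four edges around each vertex, ignoring crossings. These edges are then shot as rays in random order, and a ray that is blocked is replaced by a funnel to the blocking edge. Most of the work lies in the analysis.

**Related Work.** For spanning trees, Har-Peled [6] gave an $O(\log n)$-approximation in the plane. Oveis Gharan and Saberi [12] obtained a constant factor by combining thin trees with the planar fractional solutions of [5].

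For triangulations, Piva et al. [14] developed integer programs and Lagrangian heuristics. As we recall it, Piva's thesis [13] includes joint work with Fekete and de Souza on NP-hardness for arbitrary lines. We were unable to consult it, and in Theorem 2 we claim only the approximation gap and general position as new. Abam et al. [1] achieve a constant factor for a different problem, in which the input is a simple polygon, Steiner points are allowed, and the stabbing objects are segments inside the polygon. Agarwal, Aronov, and Suri [2] study extremal bounds in three dimensions.

Minimum-weight triangulation corresponds to the average over all lines instead of the maximum. It has constant-factor approximations [10, 3], but these do not control individual lines. We take our overall plan from the heuristic of Plaisted and Hong [15] for that problem: choose a star at each vertex, turn the stars into a convex partition, and triangulate the faces. Fractional stars appear in the work of Yousefi and Young [16]. Funnels are a standard tool for shortest paths [9], and the cancellation in Lemma 6 is the one familiar from the voter model [8]. Our reduction follows [5] in using saturated lines as barriers.

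**This Paper.** Section 2 fixes notation, and Section 3 proves hardness. Section 4 introduces the linear program. It is rounded for arbitrary lines in Section 5 and for axis-parallel lines in Section 6. Section 7 lists open problems.

## 2 Preliminaries

Let $P$ be a set of $n$ points in the plane, not all on one line. An *edge* is a segment that joins two points of $P$ and contains no third. A *triangulation* is a maximal set of non-crossing edges. Its *stabbing number* is the maximum number of edges met by a line, endpoints included. Its *crossing number* is the maximum number of components in which a line meets the union of the edges. As in [5], the two minima are denoted by $\text{St-}\Delta(P)$ and $\text{Cr-}\Delta(P)$, with a subscript 2 for axis-parallel lines.

A line is *generic* if it avoids $P$ and all crossing points of edges. For a collection $T$ of edges, $\operatorname{cr}_T(\ell)$ is the number of them crossed by the generic line $\ell$. It depends only on how $\ell$ partitions $P$, so $O(n^2)$ representative lines suffice. Let $\operatorname{cr}(T)=\max_\ell \operatorname{cr}_T(\ell)$, and let $\mathrm{opt}$ be its minimum over all triangulations. If edges are prescribed, only triangulations containing them are admitted. Define $\mathrm{opt}_2$ likewise for axis-parallel lines.

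The following facts are standard; compare [4] for (b) and [15] for (c).

**Lemma 1.**

(a) *The stabbing and crossing numbers of a triangulation $T$ lie between $\operatorname{cr}(T)$ and $4\operatorname{cr}(T)$. The same holds for the axis-parallel versions.*

(b) $\mathrm{opt}=\Omega(\log n)$.

(c) *A convex $m$-gon has a triangulation with stabbing number $O(\log m)$.*

**Proof.** (a) The lower bounds are immediate, and the crossing number is at most the stabbing number. Given any line $\ell$, take a close generic parallel on each side. An edge that meets $\ell$ without lying in it crosses one of the parallels. The edges lying in $\ell$ bound distinct triangles, each crossed by one of the parallels. Thus there are at most $2\operatorname{cr}(T)$ edges of either kind.

(b) Any two triangles are met by a common generic line. Hence the dual graph has diameter at most $\operatorname{cr}(T)$. It has at least $n-2$ nodes and maximum degree at most three.

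(c) Cut off every second vertex and repeat. A line meets $O(1)$ edges from each round. □

## 3 Complexity

In a triangulation, an interior vertex has an edge into every open halfplane that has the vertex on its boundary. A tiny, flat convex chain therefore acts like a single point that must send many edges into a given halfplane. We use such chains in place of collinear points.

**Theorem 2.** *It is NP-hard to approximate $\text{St-}\Delta(P)$ or $\text{Cr-}\Delta(P)$ within any constant factor below $169/168$, even if no three points of $P$ are collinear.*

**Proof.** Take a 3SAT instance with $t$ clauses, each on three distinct variables, and put $m=t^3$.

*Layout.* Each occurrence of a literal is represented by a point, its *site*. We use three kinds of lines, called *tracks*:

- The three sites of a clause lie on a *clause track*.
- Every two complementary occurrences are joined by a *conflict track*.
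- Three *guard tracks* pass through each literal site.

Each track receives two further sites, called *pin sites*. We choose these objects one at a time so that no track contains an unintended site, and so that three sites are collinear only along a track. Each choice has polynomially many coincidences to avoid. After scaling the $y$-axis, all clause and conflict tracks have slopes in $[-1/4,1/4]$. Surround the sites by disjoint disks so small that a line meets three of them only if their sites share a track.

*Literal gadgets.* For a small $\varepsilon>0$, place four points at each literal site $o$:
$$a=o+\varepsilon(-2,1),\quad b=o+\varepsilon(0,-3),\quad c=o+\varepsilon(0,3),\quad d=o+\varepsilon(-2,-1).$$
The segments $ab$ and $cd$ cross. Let $H_a$ and $H_c$ be the open halfplanes at $a$ and $c$ with inner normals $(3,1)$ and $(3,-2)$. Within the gadget, $H_a$ contains exactly $b$ and $c$, and $H_c$ contains exactly $b$ and $d$. Give $a$ and $c$ weight $2m$.

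Next translate the tracks into *test lines*. Move each clause track up by $2\varepsilon$, so that it separates $c$ from $a,b,d$ in its three gadgets. Move each conflict track down by $2\varepsilon$, so that it separates $b$ from $a,c,d$ in its two gadgets. Move the three guard tracks of a literal so that they bound a triangle that contains the gadget in its interior and lies within its disk. For small $\varepsilon$, each test line meets exactly the disks of its track.

*Pins.* Choose a *near side* for each test line. For a guard line, choose the side containing its gadget. In each of the line's two pin disks, place a *pin* on the near side and an *anchor* opposite it on the far side. All four points have the same distance $\varepsilon'\ll\varepsilon$ from the line. The pins of clause, conflict, and guard lines get weights $2m$, $5m$, and $7m$, respectively. Add three points, off all test lines, that enclose the construction.

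For a pin $v$, take the parallel to its test line through $v$ and tilt it slightly, so that the other pin falls on its near side. The tilted line bounds an open halfplane $H_v$ containing exactly the points on the far side of the test line.

*Chains.* Replace each point $v$ of weight $w$ by $w$ points on a tiny, flat, strictly convex arc that is tangent to $\partial H_v$ and bulges toward $H_v$. Each new point $u$ lies on the boundary of an open halfplane $H_u$ that misses its chain and is as close to $H_v$ as we wish. Finally, perturb all points into general position. All requirements are strict inequalities of bounded degree on a constant number of scales, so coordinates of polynomial length suffice.

*Suppose the formula is satisfiable,* and fix a satisfying assignment. Join each pin chain to its anchor by a fan. For a true literal, join the chains $a$ and $c$ to $b$. For a false literal, join chain $c$ to $d$, and chain $a$ to an end vertex of chain $c$. These last two fans do not cross, since they lie on opposite sides of the line through the ends of chain $c$.

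Triangulate the convex hull of each chain by Lemma 1(c), and complete the triangulation arbitrarily. A chain of $w$ points and its fan account for $3w-3$ edges. A triangulation has fewer than $3n$ edges, so the completion adds only $O(t^2)$. Hence a line meets $O(t^2\log m)=o(m)$ edges outside the fans.

A true literal puts $2m$ fan edges on its clause line and $4m$ on each of its conflict lines. A false literal puts $4m$ on its clause line and none on its conflict lines. Including the pins, every test line thus meets at most $14m$ fan edges. For an arbitrary line there are three cases.

- It meets at most two disks. Each contains at most $7m$ fan edges.
- It meets both pin fans of a test line. As $\varepsilon'\ll\varepsilon$, it splits the literal gadgets just as that test line does.
- It meets only disks of one track, and at most one pin fan. It then meets at most $12m+2m$, $8m+5m$, or $4m+7m$ fan edges, depending on the kind of track.

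Thus the stabbing number is at most $(14+o(1))m$.

*Conversely, suppose that $\operatorname{cr}(T)\le 14m+m/12$ for a triangulation $T$.* For each chain vertex $u$, select an edge of $T$ from $u$ into $H_u$. The edges selected by the pins of a test line are distinct, and all of them cross it.

For a guard line there are $14m$ such edges, and none is incident to the guarded gadget. An edge leaving the gadget crosses one of its three guard lines, so at most $m/4$ edges leave it. The remaining edges selected in the gadget go from chain $a$ to $b$ or to chain $c$, or from chain $c$ to $b$ or $d$. In particular, they are distinct.

Let $y$ be the number of selected edges from chain $a$ to $b$. At least $4m-m/4-y$ edges inside the gadget cross its clause line. After its pins, that line has room for $10m+m/12$ edges. The three values of $y$ in a clause therefore sum to at least $7m/6$. Choose in each clause a literal with $y\ge 7m/18$.

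The gadget of a chosen literal has an edge from chain $a$ to $b$, and hence none from chain $c$ to $d$. So at least $2m-m/4+7m/18=77m/36$ of its internal edges end at $b$. A conflict line has room for only $4m+m/12<77m/18$ such edges. Thus no two chosen literals are complementary, and the formula is satisfiable.

The gap is $(14+1/12)/(14+o(1))$. By Lemma 1(a) it applies to both objectives. □

## 4 A Linear Program for Stars

A *ray* is a directed edge. A *star* at $v\in P$ is a set of at most four rays from $v$ with the following property: every open halfplane that has $v$ on its boundary and contains a point of $P$ contains the head of one of the rays. We admit only rays that cross no prescribed edge. With a variable $y_S$ for each of the $O(n^5)$ stars, consider
$$
\begin{aligned}
\text{minimize}\quad & z\\
\text{s.t.}\quad & \textstyle\sum_{S\text{ at }v} y_S=1 &&\text{for all } v\in P,\\
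& \textstyle\sum_S \operatorname{cr}_S(\ell)\,y_S\le z &&\text{for all representative lines }\ell,\\
& y\ge 0 .
\end{aligned}
$$

**Lemma 3.** *The optimal value is at most $2\,\mathrm{opt}$. If only axis-parallel lines are included, it is at most $2\,\mathrm{opt}_2$. In the first case, we can find in expected polynomial time one star per vertex such that every generic line crosses $O(\mathrm{opt})$ of their rays.*

**Proof.** The edges of a triangulation at $v$ generate the cone spanned by $P-v$. In the plane, at most four of the generators suffice, and these form a star. Each edge is used at most twice, which gives the two bounds.

Now choose the stars independently with probabilities $y_S$. Each contributes at most four crossings to a line. By Chernoff's bound, with probability at least $1/2$ every representative line crosses $O(z+\log n)$ rays. This is $O(\mathrm{opt})$ by Lemma 1(b). □

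## 5 Rounding for General Lines

Let $R$ be the set of rays from Lemma 3, and let $k=\operatorname{cr}(R)$. Then $k=O(\mathrm{opt})$ and $k\le|R|\le4n$.

### 5.1 Funnels

We maintain a plane graph $\Gamma$ on $P$, some of whose faces are *filled*. Initially $\Gamma$ consists of the hull edges and the prescribed edges, and no face is filled. *Free space* is the interior of $\operatorname{conv}P$ minus $P$, the edges of $\Gamma$, and the filled faces.

A ray is *active* if it leaves its origin into free space. Its *stub* is then its maximal open initial segment in free space, and its *tip* is the far end of the stub. The tip is either the head of the ray or a point where the ray crosses an edge of $\Gamma$. In the latter case, that edge is the ray's *base*. Initially no ray has a base.

Suppose that $r$ has origin $v$, tip $p$, and base $ab$, with $a$ on its left. Let $K_a$ be the convex hull of the points of $P$ in the closed triangle $vpa$. It contains $va$ and meets the other two sides only in $v$ and $a$. Let $W_a$ be the interior of the triangle minus $K_a$. The *left chain* is the boundary path of $K_a$ from $v$ to $a$ that faces $p$, subdivided at all points of $P$ on it. Define $W_b$ and the *right chain* symmetrically.

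The *funnel* of $r$ is the union of $W_a$, $W_b$, and the stub. It is the interior of the simple polygon bounded by the two chains and the base. We will repeatedly use the following observation and its mirror image.

> $(*)$ Consider a line, or a segment with no endpoint in $W_a$. Every component of its intersection with $W_a$ has an end on $(vp\cup pa)\setminus\{v,a\}$.

Otherwise both ends would lie in the convex set $K_a$, and so would the component.

To *fire* an active ray that has a base, add both chains to $\Gamma$ and fill the funnel. The rays that leave their origins into the funnel, including the fired one, are *swallowed*. To fire an active ray without a base, add it to $\Gamma$; only this ray then counts as swallowed.

> **Algorithm.** While active rays exist, fire one chosen uniformly at random. Then triangulate the filled faces arbitrarily, and the other bounded faces by Lemma 1(c).

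For an active ray $r$, let $N(r)$ be the set of active rays whose stubs cross that of $r$. We call them its *neighbors* and order them along $r$ from its origin, breaking ties arbitrarily. The *bundle* $B(r)$ consists of the active rays that have the same base as $r$ and reach it from the same side. If $r$ has no base, put $B(r)=\{r\}$.

For distinct rays $q,r$ in one bundle, we say that $q$ *approaches $r$ from the left* in two cases:

- Their stubs cross, and the origin of $q$ lies to the left of $r$.
- Their stubs do not cross, and the final part of the stub of $q$ lies to the left of $r$.

Approaching from the right is defined symmetrically. In both cases, $q$ approaches $r$ from the left if and only if $r$ approaches $q$ from the right.

**Lemma 4.** *Firing $r$ keeps $\Gamma$ plane, and has the following effects.*

(a) *Each ray in $N(r)\cup B(r)$ is swallowed or gets a new edge as its base. All other active rays keep their stubs and bases, except that a ray without a base becomes inactive if it coincides with a new edge.*

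(b) *If $r$ is the $i$-th neighbor of $q$, then $q$ has at most $i-1$ neighbors afterwards. No ray ever gains a neighbor.*

(c) *A ray of $B(r)$ whose new base is on the left chain approached $r$ from the left, and symmetrically for the right chain.*

**Proof.** If $r$ has no base, the claims are immediate. Otherwise, $W_a$ contains no point of $P$, and no edge of $\Gamma$ other than $ab$ meets $(vp\cup pa)\setminus\{v,a\}$. By $(*)$, no edge of $\Gamma$ meets $W_a$, and the same holds for $W_b$. The funnel is connected and contains the stub, so it lies in free space. An edge crossing a chain would enter the funnel, so $\Gamma$ stays plane.

The stubs of all rays in $N(r)\cup B(r)$ meet the funnel. Conversely, by $(*)$, any other stub that meets the funnel crosses the stub of $r$ or ends on $ab$ from the same side. If such a ray is not swallowed, it first reaches the boundary of the funnel at a formerly free point, and hence on a new edge. A stub that misses the funnel can change only by running along a new edge. This proves (a).

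Part (b) holds because stubs only shrink, and the crossing point of $q$ and $r$ is no longer free.

For (c), the ray first enters the funnel through the left chain. By $(*)$, it next crosses the stub of $r$ from the left, or it reaches the base within $W_a$. □

Fix a generic line $\ell$. An active ray is *marked* if $\ell$ crosses its base. A firing of $r$ is of

- *type I* if $\ell$ crosses the stub of $r$;
- *type II* if $\ell$ misses the stub, but $r$ is marked;
- *type III* otherwise.

Let $s_\ell$ be the number of rays swallowed so far in firings of types I and II.

**Lemma 5.** *The algorithm returns a triangulation $T$ in polynomial time. At termination,*
$$\operatorname{cr}_T(\ell)\le 3s_\ell+O(\mathrm{opt}\cdot\log n).$$

**Proof.** A fired ray becomes inactive, so there are at most $4n$ firings. Suppose that free space finally had an angle of at least $\pi$ at some vertex. This angle would contain a ray of the star at that vertex, and the ray would be active. Hence all unfilled bounded faces are convex polygons, and the last step is valid.

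In a firing of type III, the line $\ell$ misses the triangle $vab$, or the inserted edge if there is no base. So only types I and II matter.

Consider a funnel whose chains have $j$ inner vertices in total. At each of them the funnel has an angle of at least $\pi$, so a ray of that vertex is swallowed. Together with the fired ray, at least $j+1$ rays are swallowed. The triangulated funnel has $2j+3\le3(j+1)$ edges, including its boundary. Thus the firings and the filled faces contribute at most $3s_\ell$ crossings.

It remains to count the unfilled faces met by $\ell$, that is, the intervals in which $\ell$ meets free space. Initially there are at most $\mathrm{opt}$ such intervals, and $\ell$ crosses at most $\mathrm{opt}$ edges. By $(*)$, each component of the intersection of $\ell$ with a funnel contains a point of the stub or ends on the base. Removing a component that ends on the base does not split an interval. So the number of intervals grows only in firings of type I, and by at most one each time. There are at most $k$ such firings, and each unfilled face contributes $O(\log n)$ crossings. □

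### 5.2 Bundles

Our goal is now to show that $s_\ell=O(k\log n)$. For an active ray put
$$d(r)=|N(r)|,\qquad X(r)=|B(r)|,\qquad Y(r)=d(r)+X(r).$$
For an inactive ray, all three are zero. The rays that properly cross a segment also cross a nearby generic line, so $d(r)\le k$ and $X(r)\le k$.

A firing can cause many rays to inherit the base of the fired ray. However, crossing is symmetric. If firing $r$ would pull its neighbor $q$ into a bundle, then firing $q$ would pull $r$ out of it. These two effects cancel, while the splitting of a bundle by its own members is a net loss.

To make this precise, let $B$ be a bundle of size $X$. Assign to each $r\in B$ a side, left or right, and let $B_r$ be the set of rays in $B$ that approach $r$ from that side. For every active ray $r$ define the *forecast*
$$
X_B^r=\begin{cases}|B_r|+|N(r)\setminus B| & \text{if } r\in B,\\ X-|N(r)\cap B| & \text{if } r\notin B.\end{cases}
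$$
Note that $0\le X_B^r\le2k$.

**Lemma 6.** *For every assignment of sides, $\sum_r (X_B^r-X)\le -X^2/4$.*

**Proof.** The sums $\sum_{r\in B}|N(r)\setminus B|$ and $\sum_{r\notin B}|N(r)\cap B|$ count the same pairs, so they cancel. We always have $r\notin B_r$. If $q,r\in B$ are assigned the same side, then $q\notin B_r$ or $r\notin B_q$. With $i$ rays assigned left and $j$ assigned right, this gives
$$\sum_{r\in B}(X-|B_r|)\ge X+\binom i2+\binom j2\ge\frac{i^2+j^2}{2}\ge \frac{X^2}{4}.\qquad\square$$

We analyze the algorithm in continuous time, with each active ray firing at rate one. This yields the same random order. The *drift* of a quantity is the sum, over all active rays $r$, of the change that firing $r$ would cause. Integrals are over time, up to termination.

We use two standard facts about finite Markov chains. First, the expected change of a quantity is the expected integral of its drift. Second, if $V>0$ has drift at most $cV$, where $c$ may depend on the history, then $V\exp(-\int c)$ is a supermartingale. By Markov's inequality,
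$$V_{\rm end}\le n^5\,V_{\rm start}\exp\Big(\int c\Big)\quad\text{with probability at least }1-n^{-5}.\tag{1}$$

### 5.3 A Single Ray

Fix an active ray $u$, and write $d,X,Y,B$ for $d(u),X(u),Y(u),B(u)$. Assign to each $r\in B\setminus\{u\}$ the side from which $u$ approaches it, and assign either side to $u$. By Lemma 4(a) and (c), after any ray $r$ is fired,
$$X_{\rm new}\le X_B^r+Y(r)\cdot\mathbf 1[r\in N(u)].\tag{2}$$
Moreover, while $d\ge m>0$, firing any of the first $\lceil m\rceil$ neighbors makes $d<m$. Hence, from any state,
$$\mathbb E\,[\text{time during which } d\ge m]\le 1/m.\tag{3}$$
Although $Y$ is not monotone, it obeys a similar bound.

**Lemma 7.** *From any reachable state, for any ray $u$ and any $D>0$, the expected time during which $Y(u)\ge D$ is at most $1000/D$.*

**Proof.** Let $h$ be the supremum of $D$ times this expected time, taken over all states, rays, and $D$. It is finite, because $Y\le2k$ and a ray stays active for expected time at most one. Put $\delta=1/144$.

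By (3), the expected time until $d<\delta D$ is at most $1/(\delta D)$. From now on consider only the period after that moment. During this period, $Y\ge D$ implies $X\ge D/2$. Let $\tau$ be the expected time in the period with $X\ge D/2$.

The function $\varphi(x)=x/(x+D)$ is increasing, concave, and subadditive. By (2) and Lemma 6, the drift of $\varphi(X)$ is at most
$$-\varphi'(X)X^2/4+\sum_{r\in N(u)}\varphi(Y(r)).$$
The first term is at most $-D/36$ when $X\ge D/2$. Since $0\le\varphi\le1$,
$$\frac{D\tau}{36}\le 1+\mathbb E\int\sum_{r\in N(u)}\varphi(Y(r)).\tag{4}$$

With $D_j=2^{-j}D$, we have $\varphi(y)\le\sum_{j\ge1}2^{1-j}\,\mathbf 1[y\ge D_j]$. We claim that
$$\mathbb E\int \big|\{r\in N(u):Y(r)\ge D_j\}\big|\le 2j+\delta h .$$
Until $d<\delta D_j$, bound the integrand by $d$. This quantity passes through at most $j$ ranges of the form $[m,2m)$, and each contributes at most 2 by (3). Afterwards fewer than $\delta D_j$ neighbors remain, and each contributes at most $h/D_j$. This proves the claim.

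The right side of (4) is therefore at most $1+\sum_{j\ge1}2^{1-j}(2j+\delta h)=9+2\delta h$. Consequently
$$h\le 1/\delta+36(9+2\delta h)=468+h/2,$$
and $h\le936$. □

**Lemma 8.** *For each ray $u$, we have $\int Y(u)=O(\log n)$ with probability at least $1-3n^{-5}$.*

**Proof.** Distinguishing the cases $X\le d$ and $X>d$ gives $Y\le 2d+6X^2/(Y+1)$. We bound the integrals of the two terms.

By Lemma 4(b), the drift of $d+1$ is at most $-\frac d2(d+1)$. So (1) gives $\int d=O(\log n)$ with probability at least $1-n^{-5}$.

Whenever a neighbor $r$ of $u$ fires, record the factor $\rho=1+Y(r)/d$, evaluated just before the firing. For all other firings put $\rho=1$. Let $\Pi$ be the product of the factors so far. By (2),
$$Y_{\rm new}+1\le\rho\,(X_B^r+d+1).$$
By Lemma 6, the quantity $V=(Y+1)/\Pi$ therefore has drift at most $-VX^2/(4(Y+1))$. Now (1) shows that, with probability at least $1-n^{-5}$,
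$$\int\frac{X^2}{4(Y+1)}\le\ln\big(n^5(2k+1)\big)+\ln\Pi_{\rm end}.$$

It remains to bound $\Pi_{\rm end}$. For a power of two $m$, let *stage $m$* be the period in which $m\le d<2m$. Start from any state in this stage. Let $\rho$ be the factor of the next firing of a neighbor within the stage, with $\rho=1$ if there is none.

If $\rho\ge1+x$ with $x>0$, then one of fewer than $2m$ rays $r$ fires while $Y(r)\ge xm$. By Lemma 7, this has probability at most $2000/x$. Integrating this tail bound gives $\mathbb E\rho^\gamma\le5/4$ for a sufficiently small absolute constant $\gamma>0$.

Let $\mathcal C$ be the event that this firing occurs and does not end the stage. At any moment, more than half of the neighbors would end the stage. So $\Pr[\mathcal C]\le1/2$, and
$$\mathbb E[\rho^\gamma\mathbf 1_{\mathcal C}]\le\Pr[\mathcal C]+\mathbb E[\rho^\gamma-1]\le3/4.$$
Let $\Lambda$ be the maximum, over the states of the stage, of the expected product of all remaining values $\rho^\gamma$ in the stage. Then $\Lambda\le\frac54+\frac34\Lambda$, so $\Lambda\le5$.

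There are at most $1+\log_2k$ stages, and hence $\mathbb E\,\Pi_{\rm end}^\gamma\le5^{1+\log_2k}$. By Markov's inequality, $\ln\Pi_{\rm end}=O(\log n)$ with probability at least $1-n^{-5}$. □

### 5.4 A Single Line

Let $I_\ell$ be the sum of $Y(u)$ over the at most $k$ rays $u\in R$ that cross $\ell$. This quantity accounts for the firings of type I. The next lemma shows that the firings of type II they trigger cost only a constant factor more, up to an additive term.

**Lemma 9.** *With probability at least $1-n^{-5}$, the final value of $s_\ell$ is $O\big(\int I_\ell+k\log n\big)$.*

**Proof.** We construct a potential that dominates $s_\ell/1000$, and whose negative drift is strong enough to absorb its variance.

*The potential.* Put
$$\theta(x)=\sqrt{x/k},\qquad g(x)=4x-x\theta(x),\qquad \beta=10^{-4},\qquad M=10^4 .$$
On $[0,2k]$ the function $g$ is concave and satisfies $1\le g'\le4$. Let $n_D(r)$ be the number of neighbors $q$ of $r$ with $d(q)\ge D$. Define
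$$\psi(r)=\beta\sum_{D}\frac{\theta(D)}{D}\min\{n_D(r),\,D/M\},$$
where $D$ ranges over the powers of two in $[1,k]$. No term of $\psi(r)$ ever increases. Splitting the sum at $D=Md(r)$ gives two geometric series with ratio $2^{-1/2}$, so
$$\psi(r)\le 7\beta\,\theta(d(r))/\sqrt M=7\cdot10^{-6}\,\theta(d(r)).\tag{5}$$
The potential is
$$Z=\frac{s_\ell}{1000}+\sum_{B\text{ marked}}g(|B|)+\sum_{r\text{ marked}}\psi(r),$$
where a bundle is marked if its rays are. Initially $Z=0$. We will express its drift in terms of
$$A_1=\sum_{r\text{ marked}}\big(X(r)+d(r)\,\theta(d(r))\big),\qquad A_2=\sum_{r\text{ marked}}\ \sum_{q\in N(r)}\theta(d(q)).$$

*The decrease of $\psi$.* Call a pair $(r,q)$ *steep* if $r$ is marked, $q\in N(r)$, and $d(q)\ge2Md(r)$. Let $D_q$ be the largest power of two not exceeding $d(q)$. For a steep pair we have $n_{D_q}(r)\le d(r)\le D_q/M$, so the corresponding minimum in $\psi(r)$ equals $n_{D_q}(r)$.

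If one of the first $D_q$ neighbors of $q$ fires, then $q$ is no longer counted in $n_{D_q}(r)$. For an active ray $w$, let $L_w$ be the sum of $\beta\theta(D_q)/D_q$ over the steep pairs $(r,q)$ for which $w$ is among these neighbors. Firing $w$ thus reduces the $\psi$-terms of the currently marked rays by at least $L_w$ in total. If such a ray ceases to be marked, the reduction is only larger.

Each $q\in N(w)$ is the second member of at most $d(q)<2D_q$ steep pairs, so $L_w\le2\beta k$. The total $L=\sum_wL_w$ is the sum of $\beta\theta(D_q)$ over all steep pairs. Treating non-steep and steep pairs separately, we get
$$A_2\le\sqrt{2M}\,A_1+\sqrt2\,L/\beta .\tag{6}$$

*One firing.* In a marked bundle, assign to each ray the side of its tip on which $\ell$ crosses the base. For every active ray $r$ put
$$G_r=\sum_{B\text{ marked}}\big(g(X_B^r)-g(|B|)\big),\qquad
U_r=\mathbf 1[r\text{ marked}]\Big(\frac{X(r)}{1000}+\sum_{q\in N(r)}\psi(q)\Big).$$
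We claim that firing $r$ increases $Z$ by at most
$$\Delta_r=G_r+U_r-L_r+5Y(r)\cdot\mathbf 1[\text{the firing has type I}].$$
By Lemma 4(a), a marked bundle $B$ not containing $r$ shrinks to size $X_B^r$. The $\psi$-terms already present are covered by $-L_r$. It remains to consider $B(r)$, the new bundles, and $s_\ell$.

- *Type III.* No new edge crosses $\ell$, so no new bundle is marked. Also $s_\ell$ is unchanged.

- *Type II.* Say that $\ell$ crosses the base to the left of the tip. Then it misses the right chain, and by $(*)$ it crosses the left chain exactly once. So $B=B(r)$ is replaced by at most one marked bundle. By Lemma 4, its size is at most $X_B^r-j$, where $j$ is the number of swallowed rays outside $B$. The counter $s_\ell$ grows by at most $X(r)+j$. Since $g'\ge1$, the new bundle and this growth together contribute at most $g(X_B^r)+X(r)/1000$. All newly marked rays lie in $N(r)$, so $U_r$ covers their $\psi$-terms.

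- *Type I.* The bundle $B(r)$ disappears, and its forecast, if it was marked, is non-negative. Each of the at most $Y(r)$ rays that are swallowed or join a new bundle contributes at most 5, because $g(x)\le4x$ and $\psi\le1$.

This proves the claim.

*First moment.* Let $B$ be a marked bundle of size $X$. By concavity, $g(y)-g(X)\le g'(X)(y-X)$. For $y\ge9X$, the slack in this inequality is
$$\frac{y^{3/2}-\frac32X^{1/2}y+\frac12X^{3/2}}{\sqrt k}\ge\frac{y\,\theta(y)}2 .$$
If $r\in B$ and $d(r)\ge10X$, then $X_B^r\ge0.9\,d(r)\ge9X$. In that case the slack at $y=X_B^r$ is at least $0.4\,d(r)\theta(d(r))$. By Lemma 6 and $g'\ge1$,
$$\sum_r\big(g(X_B^r)-g(X)\big)\le-\sum_{r\in B}\Big(\frac X4+0.4\,d(r)\,\theta(d(r))\cdot\mathbf 1[d(r)\ge10X]\Big).$$
For $d(r)<10X$ we have $X+d(r)\theta(d(r))\le11X$. Summing over the marked bundles therefore gives $\sum_rG_r\le-A_1/44$. By (5) and (6),
$$\sum_rU_r\le A_1/1000+7\cdot10^{-6}A_2\le0.002\,A_1+0.1\,L .$$
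Altogether,
$$\sum_r\Delta_r\le-0.02\,A_1-0.9\,L+5I_\ell.\tag{7}$$

*Second moment.* Let $J_r\le d(r)$ be the number of marked neighbors of $r$. Then
$$|G_r|\le4J_r+4Y(r)\cdot\mathbf 1[r\text{ marked}].$$
Since $X(r)\le k$ and $d(r)\le k\,\theta(d(r))$, we have
$$\sum_{r\text{ marked}}Y(r)^2\le2kA_1,\qquad
\sum_qJ_q^2\le\sum_qJ_q\,d(q)=\sum_{r\text{ marked}}\ \sum_{q\in N(r)}d(q)\le kA_2 .$$
Each of $U_r$, $L_r$, and $Y(r)$ is non-negative and $O(k)$, so its square is at most $O(k)$ times itself. Together with (6), this yields an absolute constant $C$ such that
$$|\Delta_r|\le Ck,\qquad \sum_r\Delta_r^2\le Ck\,(A_1+L+I_\ell).\tag{8}$$

*Conclusion.* Put $\eta=1/(50Ck)$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain from (7) and (8) that
$$\sum_r\big(e^{\eta\Delta_r}-1\big)\le6\eta I_\ell .$$
Apply (1) to $V=e^{\eta Z}$. With probability at least $1-n^{-5}$,
$$s_\ell/1000\le Z_{\rm end}\le6\int I_\ell+250\,Ck\ln n .\qquad\square$$

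**Theorem 10.** *Given $n$ points in the plane and a set of non-crossing prescribed edges, one can compute in expected polynomial time a triangulation containing these edges whose stabbing and crossing numbers are $O(\log n)$ times the minimum. In particular, $\text{St-}\Delta(P)$ and $\text{Cr-}\Delta(P)$ can be approximated within $O(\log n)$.*

**Proof.** With probability $1-O(n^{-3})$, the conclusion of Lemma 8 holds for all rays, and that of Lemma 9 holds for all representative lines. In this event, $\int I_\ell=O(k\log n)$, and hence $s_\ell=O(k\log n)$, for every such line. Lemma 5 gives $\operatorname{cr}(T)=O(\mathrm{opt}\cdot\log n)$, and Lemma 1(a) transfers the bound to both objectives.

The proof of Lemma 5 in fact bounds $\operatorname{cr}(T)$ by a fixed multiple of $(k+\operatorname{cr}(\Gamma_0))\log n$, where $\Gamma_0$ is the initial graph. This bound can be tested, so we repeat the algorithm until it is met. □

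## 6 Rounding for Axis-Parallel Lines

If only axis-parallel lines are constrained, a slanted segment may cross many more than $k$ rays, and the preceding analysis does not apply. We use divide and conquer instead. In this section no edges are prescribed, and all lines are generic and axis-parallel.

Solve the axis-parallel linear program. The *weight* of a ray is the sum of $y_S$ over the stars containing it. Every line crosses total weight at most $2\,\mathrm{opt}_2$.

A *splitting tree* is obtained by splitting $P$ recursively by lines until only single points remain. The *cost* $c(Q)$ of an inner node $Q\subseteq P$ is the weight of the rays between its two children. A line *divides* $Q$ if it has points of $Q$ on both sides.

**Lemma 11.** *From a splitting tree one can construct a triangulation $T$ such that, for every line $\ell$,*
$$\operatorname{cr}_T(\ell)\le5\sum_{Q\text{ divided by }\ell}c(Q).$$

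**Proof.** Proceed bottom-up. At a node $Q$ with children $Q_1,Q_2$, extend their two graphs to a maximal plane graph on $Q$. Edges crossing $\ell$ arise only at the nodes divided by $\ell$. Say there are $j$ such nodes. Every ancestor of a divided node is also divided.

Fix one star per vertex, and let $s$ be the number of their rays that join the two children of a divided node. It suffices to show that $\operatorname{cr}_T(\ell)\le5s$, since we can then average over stars chosen according to $y$.

The stars form a connected graph, because from any vertex one can follow rays to the maximum of a generic linear function. The divided nodes split $P$ into $j+1$ parts, so $j\le s$.

All edges added at $Q$ cross its splitting line. Two consecutive ones bound a triangle whose third side lies on the boundary of $\operatorname{conv}Q_1$ or $\operatorname{conv}Q_2$. These third sides form one walk along each of the two boundaries. The number of new edges is therefore at most three plus the number of inner vertices of the walks.

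At an inner vertex $v\in Q_i$, the new triangles fill an angle of at least $\pi$ outside $\operatorname{conv}Q_i$. This happens at most twice for each vertex during the whole construction. The star of $v$ has a ray into this angle. That ray leaves $Q_i$, so it joins the two children of $Q$ or of an ancestor of $Q$. Hence $\operatorname{cr}_T(\ell)\le3j+2s\le5s$. □

**Theorem 12.** *There is a deterministic polynomial-time $O(\log n)$-approximation algorithm for $\text{St-}\Delta_2(P)$ and $\text{Cr-}\Delta_2(P)$.*

**Proof.** We describe one *round* of splitting for a set $Q$. Let $o$ be a point whose coordinates are a median $x$-coordinate and a median $y$-coordinate of points of $Q$. Let $w_Q(\ell)$ be the weight of the rays that have both ends in $Q$ and cross $\ell$. We maintain a *core*, which initially is $Q$. While the core has at least two points, perform the following *phase*.

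> Let $\omega$ be the minimum of $w_Q(\ell)$ over the lines dividing the core. Consider in turn the lines to the left of, to the right of, below, and above $o$. Among the representative lines on that side that divide the current core and satisfy $w_Q(\ell)\le2\omega$, take the one closest to $o$, if there is one. Split off the part of the core beyond it.

A phase makes at most four splits, of total cost at most $8\omega$. Afterwards no line with $w_Q(\ell)\le2\omega$ divides the core, so the next phase has a value greater than $2\omega$. If $\ell$ divides the core during a phase, then $\omega\le w_Q(\ell)$. The nodes of this round that $\ell$ divides thus have total cost at most $16\,w_Q(\ell)$.

Every part that is split off has at most $|Q|/2$ points, and we treat these parts recursively. There are at most $\log_2n$ levels of rounds. The sets on one level are disjoint, so their values $w_Q(\ell)$ sum to at most $2\,\mathrm{opt}_2$. Lemma 11 gives
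$$\operatorname{cr}_T(\ell)\le160\,\mathrm{opt}_2\log_2n,$$
and Lemma 1(a) completes the proof. □

## 7 Notes and Conclusion

The approximability of the minimum stabbing number of a triangulation now lies between a constant greater than one and $O(\log n)$. We have not been able to decide whether a constant factor is possible. Our analysis loses a logarithm in three places: in the convex faces, in Lemma 8, and in the union bound over lines. A constant factor would also need a stronger lower bound than the linear program alone. For points in convex position its value is at most four, while the optimum is $\Theta(\log n)$.

Theorem 2 concerns arbitrary lines. It uses many directions, and so does not settle the axis-parallel case in general position. Our results also do not address the iterated rounding scheme proposed in [5] for matchings and trees. Finally, it would be interesting to derandomize Theorem 10.

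## References

[1] M. A. Abam, B. Aronov, M. de Berg, and A. Khosravi. Approximation algorithms for computing partitions with minimum stabbing number of rectilinear and simple polygons. In *Proc. 27th Symposium on Computational Geometry*, 2011.

[2] P. K. Agarwal, B. Aronov, and S. Suri. Stabbing triangulations by lines in 3D. In *Proc. 11th Symposium on Computational Geometry*, 1995.

[3] S. Azizeddin, P. Mahmoudkhan, and S. Mohammadkhani. A 4.575 approximation for Euclidean minimum-weight triangulation. arXiv:2612.07305, 2026.

[4] B. Chazelle, H. Edelsbrunner, and L. J. Guibas. The complexity of cutting complexes. *Discrete Comput. Geom.* 4, 1989.

[5] S. P. Fekete, M. E. Lübbecke, and H. Meijer. Minimizing the stabbing number of matchings, trees, and triangulations. *Discrete Comput. Geom.* 40:595–621, 2008.

[6] S. Har-Peled. Approximating spanning trees with low crossing number. arXiv:0907.1131, 2009.

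[7] J. Hershberger and S. Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. *J. Algorithms* 18, 1995.

[8] R. A. Holley and T. M. Liggett. Ergodic theorems for weakly interacting infinite systems and the voter model. *Ann. Probab.* 3, 1975.

[9] D. T. Lee and F. P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. *Networks* 14, 1984.

[10] C. Levcopoulos and D. Krznaric. Quasi-greedy triangulations approximating the minimum weight triangulation. *J. Algorithms* 27, 1998.

[11] W. Mulzer and J. Obenaus. The tree stabbing number is not monotone. arXiv:2002.08198, 2020.

[12] S. Oveis Gharan and A. Saberi. The asymmetric traveling salesman problem on graphs with bounded genus. arXiv:0909.2849, Appendix A.

[13] B. Piva. Doctoral thesis, Institute of Computing, University of Campinas.

[14] B. Piva, C. C. de Souza, Y. Frota, and L. Simonetti. Integer programming approaches for minimum stabbing problems. *RAIRO Oper. Res.* 48:211–233, 2014.

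[15] D. A. Plaisted and J. Hong. A heuristic triangulation algorithm. *J. Algorithms* 8:405–437, 1987.

[16] A. Yousefi and N. E. Young. On a linear program for minimum-weight triangulation. arXiv:1111.5305, 2011.
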